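\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Return time of a particle pair after the sudden death of Bloch oscillation and its revival in a one-dimensional driven optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time fate of a bound pair in an incomplete band of the extended Hubbard model under a weak linear field $F$. The Bloch oscillation of such a pair is known to die at the band edge. It is shown that the two particles nevertheless bind again, after a time of order $F^{-2}$. If the band is checked once per Bloch period, then as $F\rightarrow0$ the return time multiplied by $F^{2}$ converges in distribution to the flight time of an explicit classical flow. The mean of the limiting law is at most $8\kappa$, where $\kappa$ is the hopping strength, and equals $8\kappa$ in a whole region of interaction strengths. In the early stage the broken pair runs through the Laguerre functions, one in every two periods. As a consequence, the oscillation does not resume at any time in a static field, whereas a single pause of the field restores the pair with a probability that tends to one.
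\end{abstract}

\maketitle

\section{Introduction}

Two particles on a lattice can form a bound pair (BP) for either sign of their interaction. Such pairs have been produced with cold atoms \cite{Winkler}, and much is known about their band structure \cite{Valiente}, their Bloch oscillation (BO) \cite{Khomeriki,Preiss,ZhangKL} and their filtering \cite{Ma}. Lin, Zhang and Song \cite{Lin} considered a BP band that covers only part of the Brillouin zone. From a semiclassical argument and simulations, they concluded that the BO suffers a sudden death at the band edge and that the pair correlation is lost for good. The underlying event is the passage of a level through a continuum threshold. A single passage has been treated in zero-range models \cite{Demkov,DO,Sokolovski,Azizi} and, rigorously, in a quantum-dot model \cite{Cornean}. In a tilted lattice, however, the fragments cannot escape, and they collide again in every period. De Roeck \textit{et al.} \cite{DeRoeck} recently proved that the spectrum of a few particles in a tilted chain is pure point. This implies recurrence, but gives no time scale. To our knowledge, the evolution between the first passage and the recurrence has not been determined.

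In this paper we determine it in the weak-field limit. The main result, Eq.~(\ref{law}), is the exact distribution of the time at which the pair is first found bound again. This time is of order $\kappa/F^{2}$, which is of order $\kappa/F$ Bloch periods. We also obtain the wavefunction after any fixed number of periods, Eq.~(\ref{laguerre}). It shows that the BO does not resume at any time, and it leads to a pulse that undoes the sudden death completely. Three earlier ideas enter the derivation: Demkov's solution for one passage \cite{Demkov}, the description of adiabatic scattering in the time-energy plane \cite{Avron}, and the relation between a mean return time and a dimension \cite{GVWW}. The treatment is analytical throughout.

The model and its bands are described in Section \ref{sec_model}. Section \ref{sec_dyn} follows the pair over a fixed number of periods, and Section \ref{sec_return} derives the law of the return time. Section \ref{sec_pulse} applies the results to a pulsed field. Section \ref{sec_sum} contains a summary.

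\section{Model Hamiltonian and band structure}
\label{sec_model}

We take two bosons, or two fermions in a singlet state, on an infinite chain with
\begin{equation}
H=-\kappa\sum_{j}(a_{j}^{\dagger}a_{j+1}+\mathrm{H.c.})+\frac{U}{2}\sum_{j}n_{j}(n_{j}-1)+V\sum_{j}n_{j}n_{j+1}+F\sum_{j}jn_{j}.
\end{equation}
The parameters $\kappa>0$, $U$ and $V$ are fixed, and $F\rightarrow0^{+}$. The signs $\lesssim$ and $\asymp$ hide constants independent of $F$, and $O(F^{\infty})$ means smaller than every power of $F$.

Write the wavefunction of particles at $j$ and $j+r$ as $e^{ik(j+r/2)}\psi_{r}$. The field is removed by taking $k(t)=k(0)-2Ft$. With $\theta=-k/2$ we get
\begin{equation}
i\partial_{t}\psi=H_{J}\psi,\qquad J=2\kappa\cos\theta,\qquad\dot{\theta}=F,
\end{equation}
where
\begin{equation}
(H_{J}\psi)_{0}=-2J\psi_{1}+U\psi_{0},\qquad(H_{J}\psi)_{r}=-J(\psi_{r-1}+\psi_{r+1})+V\delta_{r1}\psi_{1}\quad(r\geq1),
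\end{equation}
and $\Vert\psi\Vert^{2}=\frac12|\psi_{0}|^{2}+\sum_{r\geq1}|\psi_{r}|^{2}$.

Put $\tilde{H}=H_{J}/J$, $u=U/J$, $v=V/J$ and $W=U+2V$. The vector with $w_{r}=z^{r-1}$ for $r\geq1$ and $w_{0}=v+z^{-1}$ obeys
\begin{equation}
(-z-z^{-1}-\tilde{H})w=D(z)\mathbf{1}_{0},\qquad D(z)=2-(u+z+z^{-1})(v+z^{-1}), \label{D}
\end{equation}
where $\mathbf{1}_{0}$ equals one at $r=0$ and zero elsewhere. The BP states are given by the zeros of $D$ with $|z|<1$. At the edges of the scattering band,
\begin{equation}
D(\pm1)=\mp\frac{W(J\mp J_{c})}{J^{2}},\qquad J_{c}=-\frac{UV}{W}. \label{edges}
\end{equation}
Let $R=(-1)^{r}$. The map $\psi\rightarrow R\bar{\psi}$ reverses the signs of $U$ and $V$, so that we may take $J_{c}\geq0$. We assume
\begin{equation}
0<J_{c}<2\kappa,\qquad U\neq V. \label{assume}
\end{equation}
For small $|J|$ there are two BP levels, close to $U$ and $V$. The interaction has rank two, so there are never more. They are simple, and by Eq.~(\ref{edges}) they stay isolated for $|J|<J_{c}$. One of them enters the continuum at $|J|=J_{c}$. This is the incomplete band of Ref.~\cite{Lin}. We call its normalized real eigenvector $b_{J}$. The vector $b=b_{0}$ occupies the single site $r=0$ or $r=1$.

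The Bloch period of the pair is $T_{B}=\pi/F$. Let $\mathcal{U}$ be the propagator from $\theta=-\pi/2$ to $\pi/2$, and let $M=R\,\mathcal{U}$. Since $H_{-J}=RH_{J}R$, the propagator over $n$ periods is $R^{n}M^{n}$. We start from $b$, and treat general wavepackets in Section \ref{sec_packets}. Within one period it is convenient to use the time $\tau=\int J\,dt$ and the slow variable
\begin{equation}
X=F\tau=2\kappa\sin\theta,\qquad J=\sqrt{4\kappa^{2}-X^{2}},\qquad|\tau|\leq\tau_{\ast}=2\kappa/F.
\end{equation}
Then $i\partial_{\tau}\psi=\tilde{H}\psi$. The level disappears at $X=-X_{c}$ and reappears at $X_{c}=\sqrt{4\kappa^{2}-J_{c}^{2}}$. At these points $u+2=-U/V$. Up to terms of second order around $z=1$ and $X=-X_{c}$, we therefore have
\begin{equation}
D(z)\simeq\frac{U}{V}\left[\gamma(X+X_{c})-\ln z\right],\qquad\gamma=\frac{V^{2}X_{c}}{J_{c}^{4}}. \label{Dlin}
\end{equation}

Unbound states are labelled by $E=-2\cos q$ with $0<q<\pi$. For $f\in L^{2}(-2,2)$ we introduce the outgoing and incoming waves
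\begin{equation}
\phi_{r}^{\pm}[f](\tau)=\int_{-2}^{2}\frac{dE}{\sqrt{4\pi\sin q}}\,f(E)\,e^{\pm iq(r-1)-iE\tau}.
\end{equation}
We identify $f$ with the restriction of $\phi^{-}[f]-\phi^{+}[f]$ to $r\geq2$ at $\tau=-\tau_{\ast}$. This is a unitary sine transform. The Hilbert space becomes $\mathbb{C}^{2}\oplus L^{2}(-2,2)$, with $b\in\mathbb{C}^{2}$. Writing $If(E)=f(-E)$, one finds
\begin{equation}
R\phi^{\pm}[f](\tau_{\ast})=-\phi^{\mp}[If](-\tau_{\ast}). \label{flip}
\end{equation}
Thus the wave that leaves one collision comes in for the next one.

\section{BP dynamics}
\label{sec_dyn}

The natural scales of the sudden death are
\begin{equation}
\epsilon=(\gamma F)^{1/3},\qquad E=-2+\epsilon^{2}K^{2},\qquad y=\tfrac43K^{3},\qquad s=\epsilon^{2}(\tau+X_{c}/F).
\end{equation}
For $\mathsf{f}\in L^{2}(0,\infty)$ define
\begin{equation}
\mathcal{E}\mathsf{f}(E)=\sqrt{dy/dE}\;e^{-iEX_{c}/F}\,\mathsf{f}(y).
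\end{equation}
The map $\mathcal{E}$ is a contraction, and it preserves inner products in the limit $F\rightarrow0$. Let $l_{n}(y)=e^{-y/2}L_{n}(y)$ be the orthonormal Laguerre functions. In this section we show that for every fixed $n\geq1$
\begin{equation}
M^{2n-1}b=e^{i\alpha}I\mathcal{E}l_{n-1}+o(1),\qquad M^{2n}b=e^{i\alpha}\mathcal{E}l_{n-1}+o(1) \label{laguerre}
\end{equation}
in norm, where the phase $\alpha$ depends only on $F$.

\subsection{Error estimate}

We need one estimate that is uniform in the distance from the band edge. Fix a window $|X|\leq X_{1}$ with $X_{c}<X_{1}<2\kappa$. Let $\phi$ solve the free equation $i\partial_{\tau}\phi_{r}=-\phi_{r-1}-\phi_{r+1}$. Put $\tilde{\phi}_{r}=\phi_{r}$ for $r\geq1$ and $\tilde{\phi}_{0}=\phi_{0}+v\phi_{1}$. Then
\begin{equation}
(i\partial_{\tau}-\tilde{H})\tilde{\phi}=\rho\,\mathbf{1}_{0},\qquad\rho=(i\partial_{\tau}-u)(\phi_{0}+v\phi_{1})+2\phi_{1}. \label{rho}
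\end{equation}
For $\phi=\phi^{-}[f]-\phi^{+}[g]$ this reads
\begin{equation}
\rho=\int\frac{dE\,e^{-iE\tau}}{\sqrt{4\pi\sin q}}\,(d_{-}f-d_{+}g),\qquad d_{\pm}=D(e^{\pm iq})+i\partial_{\tau}v. \label{rho2}
\end{equation}
Choose an edge $E_{0}=\pm2$, a time origin $\tau_{0}$ and a scale $F^{1/3}\lesssim\lambda\leq1$. Set $m=\lambda$ for $E_{0}=-2$ and $m=1$ for $E_{0}=2$, and write
\begin{equation}
\rho=m\lambda^{1/2}e^{-iE_{0}\tau}\tilde{\rho}\bigl(\lambda^{2}(\tau-\tau_{0})\bigr).
\end{equation}
On any interval in the window, $\tilde{\phi}$ differs from the exact solution with the same initial value by at most a constant times
\begin{equation}
\Vert\tilde{\rho}\Vert_{\ast}=\sup|\tilde{\rho}|+\int(|\tilde{\rho}|+|\tilde{\rho}^{\prime}|), \label{star}
\end{equation}
where both terms refer to that interval.

To prove this, take $|z|<1$ with $-z-z^{-1}=E_{0}+i\lambda^{2}$. Then $\Vert w\Vert^{2}\asymp1/\lambda$. The imaginary part of the inner product of Eq.~(\ref{D}) with $w$ gives $|D(z)|\gtrsim\lambda$. Since $D(-1)\neq0$, we have $|D(z)|\gtrsim m$ at both edges. The vector $Y=w/D(z)$ therefore obeys
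\[
\Vert Y\Vert\lesssim\lambda^{-1/2}/m,\qquad\Vert\partial_{\tau}Y\Vert\lesssim F\lambda^{-1/2}/m^{2}\lesssim\lambda^{3/2}/m.
\]
Moreover,
\[
(i\partial_{\tau}-\tilde{H})(\tilde{\phi}-\rho Y)=-\left[i\partial_{\tau}\rho-(E_{0}+i\lambda^{2})\rho\right]Y-i\rho\,\partial_{\tau}Y.
\]
The norm of the right side is $\lesssim\lambda^{2}(|\tilde{\rho}|+|\tilde{\rho}^{\prime}|)$, and $\Vert\rho Y\Vert\lesssim|\tilde{\rho}|$. Duhamel's formula gives the claim.

The estimate extends to the whole period for amplitudes that we call packets. These have the form $\int e^{iEX^{\prime}/F}c(E,X^{\prime})\,d\varpi(X^{\prime})$. Here $c$ is supported in $\sin q\gtrsim\lambda$ and obeys $|\partial_{E}^{j}c|\lesssim\lambda^{-2j}$. The complex measure $\varpi$ is supported in a fixed compact part of $(-X_{1},X_{1})$, and its total variation is bounded by a power of $1/F$.

For $X\leq-X_{1}$ and $r\geq0$, the phase in $\phi_{r}^{+}$ has the $E$ derivative $(r-1)/(2\sin q)+(X^{\prime}-X)/F$. Each integration by parts gains a factor $F^{1/3}/(1+Fr)$. Hence $\phi^{+}$ has norm $O(F^{\infty})$ on $r\geq0$. For the same reason $\phi_{r}^{-}=O(F^{\infty})$ at $r=0,1,2$, so that $\phi^{-}$ propagates freely. For $X\geq X_{1}$ the two waves exchange their roles. With Eq.~(\ref{flip}) we obtain, for any two packets,
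\begin{equation}
\Vert Mf-Ig\Vert\lesssim\Vert\tilde{\rho}\Vert_{\ast}+O(F^{\infty}). \label{error}
\end{equation}

In the rest of this section $\lambda=\epsilon$. For $K$ in a compact subset of $(0,\infty)$, Eq.~(\ref{Dlin}) gives
\begin{equation}
d_{\pm}=\frac{U}{V}\,\epsilon\,(s\mp iK)+O\bigl(\epsilon^{2}(1+s^{2})\bigr). \label{dpm}
\end{equation}
The derivatives of the remainder in $K$ and $s$ obey the same bound.

\subsection{The first passage}

We first carry Demkov's solution \cite{Demkov} over to the lattice. It is
\begin{equation}
\Psi(x,s)=\sqrt{\frac{2}{\pi}}\int_{\Gamma}K\exp\left(-\tfrac23K^{3}+iKx-iK^{2}s\right)dK,
\end{equation}
where $\Gamma$ runs from $\infty e^{2\pi i/3}$ to $+\infty$. It obeys $i\partial_{s}\Psi=-\partial_{x}^{2}\Psi$. It also obeys $\partial_{x}\Psi=s\Psi$ at $x=0$, because the difference of the two sides is the integral of a total derivative. Shifting $\Gamma$ upward shows that $\Psi$ decays exponentially in $x$. Its norm on $x>0$ is therefore conserved.

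For $x>0$ we deform $\Gamma$ onto the positive imaginary and real axes. The real axis gives a free wave $\Psi_{+}$ with positive momenta and unit norm on the line. The imaginary axis gives
\[
\Psi_{-}=\sqrt{\frac{2}{\pi}}\int_{0}^{\infty}\beta\,e^{-\beta x}\,e^{i(2\beta^{3}/3+s\beta^{2})}\,d\beta.
\]
For $s>0$, a direct bound and an integration by parts give $|\Psi_{-}|\leq\min(x^{-2},s^{-1})$. Hence $\Vert\Psi-\Psi_{+}\Vert\rightarrow0$ as $s\rightarrow+\infty$, and $\Vert\Psi\Vert=1$. For $s\rightarrow-\infty$, $\Psi_{+}$ stays bounded and $\Psi_{-}$ has a stationary point at $\beta=|s|$. Up to a phase that depends only on $s$, this gives $|s|^{-1/2}\Psi(x/|s|,s)\rightarrow\sqrt{2}e^{-x}$ at each $x>0$. Both sides have unit norm, so the convergence also holds in norm.

We now divide the period at $s=\pm s_{0}$. We let $F\rightarrow0$ first and $s_{0}\rightarrow\infty$ afterwards.

(i) For $s\leq-s_{0}$ the state follows $b_{J}$. Away from the threshold the level is simple and isolated, and the adiabatic theorem \cite{Kato} gives an error $O(F)$. Near the threshold, $(b_{J})_{r}=Ne^{-\beta(r-1)}$ for $r\geq1$. Here $\beta\simeq-\gamma(X+X_{c})$ and $N^{2}\simeq2\beta$ are analytic in $X$. We solve $(\tilde{H}+2\cosh\beta)b^{(1)}=\partial_{X}b_{J}$ by
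\[
b_{r}^{(1)}=\left[c_{2}(r-1)^{2}+c_{1}(r-1)\right]e^{-\beta(r-1)}\quad(r\geq1),\qquad b_{0}^{(1)}=-N^{\prime}-b_{2}^{(1)},
\]
\[
c_{2}=-\frac{N\beta^{\prime}}{4\sinh\beta},\qquad c_{1}=\frac{N^{\prime}+2c_{2}\cosh\beta}{2\sinh\beta}.
\]
The equations at $r\geq1$ follow by substitution. The one at $r=0$ then holds because both sides are orthogonal to $b_{J}$ and $(b_{J})_{0}\neq0$. The formulas give $\Vert b^{(1)}\Vert\lesssim\beta^{-3}$ and $\Vert\partial_{X}b^{(1)}\Vert\lesssim\beta^{-4}$. With its dynamical phase, $b_{J}+iFb^{(1)}$ solves the Schr\"{o}dinger equation up to a term of norm $F^{2}\Vert\partial_{X}b^{(1)}\Vert$. The error accumulated at $s=-s_{0}$ is thus $O(F\beta^{-3})=O(s_{0}^{-3})$.

(ii) For $|s|\leq s_{0}$ we use $\tilde{\phi}$ with $\phi_{r}=\epsilon^{1/2}e^{2i\tau}\Psi(\epsilon(r-1),s)$. At $s=-s_{0}$ it matches $b_{J}$ up to a phase, because $\beta\simeq\epsilon s_{0}$. By Taylor's formula, it violates the equations at $r\geq1$ by $O(\epsilon^{4})$ in norm. In Eq.~(\ref{rho}), the term of order $\epsilon^{3/2}$ is proportional to $\partial_{x}\Psi-s\Psi=0$, so that $\rho=O(\epsilon^{5/2})$. This stage lasts for a time $2s_{0}/\epsilon^{2}$, and its error is $O(\epsilon^{1/2})$.

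(iii) For $s\geq s_{0}$ we note that $\Psi_{+}$ is the scaling limit of $\phi^{+}[\mathcal{E}l_{0}]$. Approximate $l_{0}$ in norm by $\mathsf{g}\in C_{c}^{\infty}(0,\infty)$. For the wave $\phi^{+}[\mathcal{E}\mathsf{g}]$, Eqs.~(\ref{rho2}) and (\ref{dpm}) give $|\tilde{\rho}|+|\tilde{\rho}^{\prime}|\lesssim s^{-2}$ after integrations by parts. By Eq.~(\ref{star}), this wave remains a solution up to $O(1/s_{0})$.

Taking the two limits and then $\mathsf{g}\rightarrow l_{0}$, we obtain $Mb=e^{i\alpha}I\mathcal{E}l_{0}+o(1)$.

\subsection{Repeated passages}

In the second period the packet lies at $E_{0}=2$, where there is no threshold. Take $f=g=I\mathcal{E}\mathsf{f}$ with $\mathsf{f}\in C_{c}^{\infty}(0,\infty)$. Then $d_{-}-d_{+}=-2i(u+2\cos q)\sin q=O(\epsilon)$, while $m=1$. Thus $\Vert\tilde{\rho}\Vert_{\ast}=O(\epsilon)$. By density,
\begin{equation}
MI\mathcal{E}\mathsf{f}=\mathcal{E}\mathsf{f}+o(1)\qquad\text{for all }\mathsf{f}\in L^{2}(0,\infty). \label{even}
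\end{equation}

In the third period the packet collides at $X=-X_{c}$, just when the level disappears. Take $f=\mathcal{E}\mathsf{f}$ and $g=\mathcal{E}\mathsf{g}$ with $\mathsf{f},\mathsf{g}\in C_{c}^{\infty}(0,\infty)$. Under the integral in Eq.~(\ref{rho2}), the factor $s$ acts as $-2iK\partial_{y}$. By Eq.~(\ref{dpm}), the leading term of $\tilde{\rho}$ vanishes if
\[
\mathsf{f}^{\prime}-\tfrac12\mathsf{f}=\mathsf{g}^{\prime}+\tfrac12\mathsf{g},
\]
and then $\Vert\tilde{\rho}\Vert_{\ast}=O(\epsilon)$. This equation is solved by $\mathsf{f}=\chi^{\prime}+\chi/2$ and $\mathsf{g}=\chi^{\prime}-\chi/2$ for any $\chi\in C_{c}^{\infty}(0,\infty)$. Such $\mathsf{f}$ are dense, since a function orthogonal to all of them is a multiple of $e^{y/2}$. Therefore, for all $\mathsf{f}\in L^{2}(0,\infty)$,
\begin{equation}
M\mathcal{E}\mathsf{f}=I\mathcal{E}\mathcal{S}\mathsf{f}+o(1),\qquad\mathcal{S}\mathsf{f}(y)=\mathsf{f}(y)-\int_{0}^{y}e^{-(y-y^{\prime})/2}\mathsf{f}(y^{\prime})\,dy^{\prime}. \label{odd}
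\end{equation}
The triangular form of $\mathcal{S}$ is familiar from the Demkov-Osherov model \cite{DO}. It multiplies the Fourier transform by $(i\omega-\frac12)/(i\omega+\frac12)$, so it is an isometry. Since
\begin{equation}
\int_{0}^{\infty}e^{-i\omega y}l_{n}(y)\,dy=\frac{(i\omega-\frac12)^{n}}{(i\omega+\frac12)^{n+1}}, \label{FT}
\end{equation}
we have $\mathcal{S}l_{n}=l_{n+1}$. This proves Eq.~(\ref{laguerre}).

Equation (\ref{laguerre}) has a consequence for arbitrarily long times. Let $P_{n}=|\langle b|M^{n}|b\rangle|^{2}$ be the population of the band after $n$ periods. For any fixed $L$, the vectors $b,M^{-1}b,\ldots,M^{1-L}b$ become orthonormal as $F\rightarrow0$. Bessel's inequality, applied to $M^{n}b$, gives
\begin{equation}
\sup_{n\geq0}\,(P_{n}+P_{n+1}+\cdots+P_{n+L-1})\leq1+o(1). \label{never}
\end{equation}
A sustained BO would make this sum proportional to $L$. In this precise sense the oscillation never comes back.

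\section{Return time of the BP}
\label{sec_return}

The pair itself does come back. Suppose that the projector onto the incomplete band is measured after every period, and let $T_{R}$ be the time of the first positive result. As in Ref.~\cite{GVWW}, the probability that $T_{R}>nT_{B}$ is
\begin{equation}
S_{n}=\Vert\psi^{(n)}\Vert^{2},\qquad\psi^{(n)}=\tilde{M}^{n}b,\qquad\tilde{M}=(1-|b\rangle\langle b|)M.
\end{equation}

\subsection{Classical flow and limiting distribution}

A collision is specified by a point $(E,X)$ of the rectangle $\mathcal{R}=(-2,2)\times(-2\kappa,2\kappa)$. Its phase shift is $\delta=\arg d$, where $d=D(e^{-iq})$. We have $\mathrm{Im}\,d=-(u+2\cos q)\sin q$, and $d=2$ where the first factor vanishes. Hence $|d|\gtrsim\sin q$ in every window, and $\delta$ is smooth. By Eq.~(\ref{flip}), the next collision takes place at $\iota(E,X)=(-E,-X)$. Multiplying the two values of $d$, we find the total phase of two successive collisions,
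\begin{equation}
\Phi=2\delta+2\delta\circ\iota=2\arg\Delta\pmod{2\pi},\qquad\Delta=V(V+ip)(U^{2}+p^{2})-J^{2}(W+ip)^{2}, \label{Phi}
\end{equation}
where $p=J\sqrt{4-E^{2}}$. It generates the area-preserving flow
\begin{equation}
\frac{dE}{d\sigma}=-\partial_{X}\Phi,\qquad\frac{dX}{d\sigma}=\partial_{E}\Phi. \label{flow}
\end{equation}

Near the point of death $(-2,-X_{c})$ we use the coordinates $q$ and $\omega=\gamma(X+X_{c})/(2q)$. By Eq.~(\ref{Dlin}), $d/q$ is smooth in them up to $q=0$, where it equals $(U/V)(2\omega+i)$. Equation (\ref{flow}) then gives $q^{2}dq/d\sigma=\gamma\sin^{2}(\Phi/2)+O(q)$, so that
\begin{equation}
\Phi=2\,\mathrm{arccot}\,2\omega+O(q),\qquad\sigma=\frac{q^{3}\,[1+O(q)]}{3\gamma\sin^{2}(\Phi/2)}, \label{local}
\end{equation}
with smooth remainders. Thus exactly one trajectory leaves this point for each $\Phi\in(0,2\pi)$, and we count $\sigma$ from its departure. Let $\nu(\Phi)$ be the time that it spends in $\mathcal{R}$,
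\begin{equation}
\nu(\Phi)=\int\frac{d\ell}{|\nabla\Phi|},\qquad G(\xi)=\frac{1}{2\pi}\bigl|\{\Phi:\nu(\Phi)>\xi\}\bigr|,
\end{equation}
where $\ell$ is the arc length along the trajectory. The function $\nu$ is positive and lower semicontinuous.

Our main result is that, under the conditions (\ref{assume}),
\begin{equation}
\lim_{F\rightarrow0}\mathrm{Prob}\left(F^{2}T_{R}>2\pi\xi\right)=G(\xi) \label{law}
\end{equation}
at every continuity point $\xi>0$ of $G$. In other words, $F^{2}T_{R}$ converges in distribution to $2\pi\nu(\Phi)$, with $\Phi$ uniform on $(0,2\pi)$.

Before the derivation we describe the geometry of the flow. On the boundary of $\mathcal{R}$ we have $p=0$ and $\Delta=W^{2}(J_{c}^{2}-J^{2})$. Hence $e^{i\Phi}=1$ there, except at the four points $(\pm2,\pm X_{c})$. A trajectory with $e^{i\Phi}\neq1$ can reach the boundary only at these points. The function $\Phi$ is even in $E$ and in $X$, so each of the two reflections reverses the flow. Therefore $\pm(2,X_{c})$ are sources, and the other two points are sinks.

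Let $\mathcal{D}$ be the region swept by the trajectories from $(-2,-X_{c})$. In this region $(\Phi,\sigma)$ are coordinates with area element $d\Phi\,d\sigma$. It is disjoint from $\iota\mathcal{D}$, and $\mathcal{R}$ has area $16\kappa$. The mean of the limiting law is thus
\begin{equation}
\int_{0}^{2\pi}\nu\,d\Phi=|\mathcal{D}|\leq8\kappa. \label{mean}
\end{equation}
Equality holds if the flow has no closed orbit. Indeed, $\Phi$ is analytic and not constant, so that almost every point lies on a regular level curve with $e^{i\Phi}\neq1$. Such a curve is either closed or begins at a source.

In particular, the mean is exactly $8\kappa$ if
\begin{equation}
UV>0,\qquad U^{2}|V|\geq8\kappa^{2}(|U|+4|V|), \label{region}
\end{equation}
as for $|U|=7\kappa$ and $|V|=4\kappa$. To check this we may take $U,V>0$, since reversing both signs only conjugates $\Delta$. We have $p\leq4\kappa$ and $U^{2}>32\kappa^{2}$, so that
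\[
|\Delta|^{2}\,\partial_{J^{2}}\arg\Delta=Vp\,(U^{2}+p^{2})(UW-p^{2})>0
\]
at fixed $p$. This excludes critical points off the axes. On the axis $X=0$, put $A=U^{2}V-8\kappa^{2}W\geq Vp^{2}$. Then
\[
|\Delta|^{2}\,\partial_{p}\arg\Delta=-W^{2}X_{c}^{2}(A+3Vp^{2})-(V^{2}+4\kappa^{2})\,p^{2}(A-Vp^{2})<0.
\]
On the axis $E=0$, $\arg\Delta=2\arg(UV-2J^{2}+iUJ)$ has a positive derivative in $J$. The only critical point is therefore the origin, which is a minimum along one axis and a maximum along the other. A closed orbit would enclose an extremum, so there is none.

\subsection{Evolution over two periods}

We use the standard semiclassical calculus \cite{Zworski}. Symbols with uniformly bounded derivatives give uniformly bounded operators. Products and adjoints have the usual expansions in the effective Planck constant $h$. A nonnegative symbol gives a Weyl operator bounded below by $-Ch$ (the sharp G\aa rding inequality).

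We quantize with $\hat{X}=-iF\partial_{E}$. For a symbol $a(E,X)$, let $a^{w}$ be its Weyl operator on $L^{2}(\mathbb{R})$, and let $\mathrm{Op}(a)$ be the operator with $E$ ordered to the left. Let $\hat{a}$ be the compression of $a^{w}$ to $L^{2}(-2,2)$, extended by zero on $\mathbb{C}^{2}$. Thus $\hat{a}b=0$.

Let $(E_{0},X_{0})=\pm(2,X_{c})$. We say that $a$ has scale $\lambda$ if it is supported in
\[
|E-E_{0}|\lesssim\lambda^{2},\qquad|X-X_{0}|\lesssim\lambda,\qquad\sin q\gtrsim\lambda,\qquad2\kappa-|X|\gtrsim1,
\]
and obeys $|\partial_{E}^{j}\partial_{X}^{l}a|\lesssim\lambda^{-2j-l}$. In the variables $\tilde{E}=(E-E_{0})/\lambda^{2}$ and $\tilde{X}=(X-X_{0})/\lambda$, it is an ordinary symbol with
\begin{equation}
h=F/\lambda^{3}.
\end{equation}
Every function in $C_{c}^{\infty}(\mathcal{R})$ has scale one. Put $\mathcal{L}_{\varphi}=\partial_{E}\varphi\,\partial_{X}-\partial_{X}\varphi\,\partial_{E}$. We show that, uniformly for $F^{1/3}\lesssim\lambda\leq1$,
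\begin{equation}
M\hat{a}M^{\dagger}=\hat{a}_{1}+O(h^{2}),\qquad a_{1}=(a-F\mathcal{L}_{2\delta}a)\circ\iota. \label{egorov}
\end{equation}

Choose $c$ of scale $\lambda$ that equals one in a fixed scaled neighborhood of the support of $a$. Choose a window that contains the support of $c$ in its interior, and extend $u$ and $v$ beyond it with bounded derivatives. Up to a constant, the residual (\ref{rho2}) is the Fourier transform of $\mathsf{D}_{-}f-\mathsf{D}_{+}g$. Here $\mathsf{D}_{\pm}$ has the symbol $d_{\pm}/\sqrt{\sin q}$, cut off in $E$ outside a neighborhood of the support of $c$, with $\hat{X}$ ordered to the left.

By Eqs.~(\ref{edges}) and (\ref{Dlin}), the symbol of $\lambda^{1/2}\mathsf{D}_{\pm}/m$ and all its scaled derivatives are $O(1+|\tilde{X}|)$. Its leading part is bounded away from zero on the support of $c$, because $|d|\asymp m$ there. The term $i\partial_{\tau}v/m$ is $O(h)$. Dividing by the leading symbol of $\mathsf{D}_{+}$ at each order of the product expansion, we find symbols $c_{1}$ and $c_{2}$ of scale $\lambda$ such that
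\[
B=\mathrm{Op}(e^{2i\delta}c+hc_{1}+h^{2}c_{2})
\]
obeys
\[
\frac{\lambda^{1/2}}{m}\left[\mathsf{D}_{-}\mathrm{Op}(c)-\mathsf{D}_{+}B\right]=h^{3}\,\mathrm{Op}(c_{3}).
\]
The symbols $c_{1}$ and $c_{2}$ are supported where $c$ is. The symbol $c_{3}$ is uniformly bounded in the Schwartz class of the scaled variables.

For a unit vector $f_{0}$, both $f=\mathrm{Op}(c)f_{0}$ and $g=Bf_{0}$ are packets. The argument of $\tilde{\rho}$ is $\tilde{X}/h$, and the $L^{2}$ norms of $(1+|\tilde{X}|)\tilde{\rho}$ and $(1+|\tilde{X}|)\tilde{\rho}^{\prime}$ are $O(h^{3})$. The Cauchy-Schwarz inequality gives $\Vert\tilde{\rho}\Vert_{\ast}\lesssim h^{5/2}$. By Eq.~(\ref{error}),
\[
M\,\mathrm{Op}(c)=IB+O(h^{2}).
\]
Since $M$ is unitary, it follows that $a^{w}B^{\dagger}B=a^{w}+O(h^{2})$. Also $a^{w}[B,B^{\dagger}]=O(h^{2})$, because $e^{2i\delta}$ and $e^{-2i\delta}$ have zero Poisson bracket. Therefore
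\[
Ba^{w}B^{\dagger}=a^{w}BB^{\dagger}+[B,a^{w}]B^{\dagger}=(a-F\mathcal{L}_{2\delta}a)^{w}+O(h^{2}).
\]
Together with $a^{w}=\mathrm{Op}(c)\,a^{w}\,\mathrm{Op}(c)^{\dagger}+O(h^{2})$, this proves Eq.~(\ref{egorov}).

Write $\langle a\rangle_{n}=\langle\psi^{(n)}|\hat{a}|\psi^{(n)}\rangle$. The measurement does not affect these expectations, because $\hat{a}b=0$. Applying Eq.~(\ref{egorov}) twice gives
\begin{equation}
\langle a-F\mathcal{L}_{\Phi}a\rangle_{n+2}=\langle a\rangle_{n}+O(h^{2}). \label{two}
\end{equation}
Two periods thus advance the flow (\ref{flow}) by the time $F$.

\subsection{Lower bound}
\label{sec_lower}

We follow the state from the source with an observable that widens as it moves. Fix $\xi>0$ and a smooth $\chi(\Phi)$ with values in $[0,1]$ and compact support in the open set $\{\nu>\xi\}$. On this support $\nu>(1+2\eta)\xi$ for some $\eta\in(0,1)$. Let $\varrho\in C_{c}^{\infty}(1-\eta,1+\eta)$ increase up to $\varrho(1)=1$ and decrease afterwards. Define, on $\mathcal{D}$,
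\begin{equation}
a_{x}=\chi(\Phi)\,\varrho(\sigma/x),\qquad0<x\leq\xi.
\end{equation}
By Eq.~(\ref{local}), $a_{x}$ and the functions $(x\partial_{x})^{j}a_{x}$ have scale $\min(1,x^{1/3})$, uniformly in $x$. For $x=nF$ this means $h\asymp1/n$. Since $\mathcal{L}_{\Phi}\sigma=1$,
\[
(\partial_{x}+\mathcal{L}_{\Phi})a_{x}=\frac{1}{x}\,\chi(\Phi)\,\varrho^{\prime}(\sigma/x)\,(1-\sigma/x)\geq0.
\]
Hence $a_{x+F}-(a_{x}-F\mathcal{L}_{\Phi}a_{x})$ is $1/n$ times a nonnegative symbol, plus $1/n^{2}$ times a symbol. Put $\mu_{n}=\langle a_{nF}\rangle_{2n}$. The G\aa rding inequality and Eq.~(\ref{two}) give
\begin{equation}
\mu_{n+1}\geq\mu_{n}-C/n^{2},\qquad\mu_{n}\leq(1+C/n)\,S_{2n}, \label{monotone}
\end{equation}
with $C$ independent of $F$ and $n$. The errors are summable, so it is enough to evaluate $\mu_{n}$ for a large but fixed $n$.

For fixed $n$, Eq.~(\ref{laguerre}) gives $\psi^{(2n)}=e^{i\alpha}\mathcal{E}l_{n-1}+o(1)$. As $F\rightarrow0$, the symbol converges with all its scaled derivatives to
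\[
\chi(\Phi)\,\varrho\!\left(\frac{y/n}{4\sin^{2}(\Phi/2)}\right),\qquad\Phi=2\,\mathrm{arccot}\,2\omega.
\]
In this limit $(X+X_{c})\,dE/F=\omega\,dy$, so that $\omega$ is the variable conjugate to $y$. By Eq.~(\ref{FT}), the Fourier transform of $l_{n-1}$ is the WKB function $(i\omega-\frac12)^{-1}e^{in\Phi(\omega)}$, with Planck constant $1/n$. For $n\rightarrow\infty$, the phase-space distribution of such a function concentrates on the curve of stationary phase, with the squared amplitude as its weight. This limit is covariant under changes of the coordinate \cite{Zworski}. Here the curve and the weight are
\[
\frac{y}{n}=-\frac{d\Phi}{d\omega}=4\sin^{2}\frac{\Phi}{2},\qquad\frac{d\omega}{2\pi(\omega^{2}+\frac14)}=\frac{|d\Phi|}{2\pi}.
\]
Thus $\lim_{n\rightarrow\infty}\lim_{F\rightarrow0}\mu_{n}=\int\chi\,d\Phi/2\pi$, which explains why $\Phi$ is uniformly distributed. We sum Eq.~(\ref{monotone}) and let $\chi$ increase to one on $\{\nu>\xi\}$. Since $S_{n}$ decreases and $G$ is right continuous, we obtain
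\begin{equation}
\liminf_{F\rightarrow0}S_{\lfloor2\xi/F\rfloor}\geq G(\xi). \label{lower}
\end{equation}

\subsection{Upper bound}

It remains to show that the pair is captured when it reaches a sink. We do this by counting states, following the idea that a mean return time is a dimension \cite{GVWW}. Let $N=\lfloor2\xi/F\rfloor$. Since $1-\tilde{M}\tilde{M}^{\dagger}=|b\rangle\langle b|$,
\begin{equation}
Z=\sum_{n=0}^{N-1}|\psi^{(n)}\rangle\langle\psi^{(n)}|=1-\tilde{M}^{N}\tilde{M}^{\dagger N}\leq1,\qquad\mathrm{Tr}\,Z=\sum_{n=0}^{N-1}S_{n}. \label{Z}
\end{equation}

First we count the states that can collide at all. Put $\varphi_{\tau}(E)=\sqrt{\sin q/\pi}\,e^{iE\tau}$. The standing wave $\phi^{-}[f]-\phi^{+}[f]$, restricted to $r\geq2$, violates the Schr\"{o}dinger equation only at $r=1$. The violation has size $|\langle\varphi_{\tau}|f\rangle|$, and hence
\[
\Vert Mf-If\Vert\leq\int_{-\tau_{\ast}}^{\tau_{\ast}}|\langle\varphi_{\tau}|f\rangle|\,d\tau.
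\]
Fix a small $\eta>0$. Let $\mathcal{K}$ be spanned by $\mathbb{C}^{2}$ and by the $\varphi_{\tau_{j}}$ with $\tau_{j}=\pi j/(2+\eta)$ and $|\tau_{j}|\leq(1+\eta)\tau_{\ast}$. Let $\Pi$ project onto $\mathcal{K}$. As in the usual counting of band-limited signals,
\begin{equation}
2\pi F\dim\mathcal{K}\leq16\kappa+O(\eta)+O(F). \label{dim}
\end{equation}
Multiply $e^{iE\tau}$ by a smooth cutoff that equals one on $[-2,2]$ and is supported in $(-2-\eta,2+\eta)$. Its Fourier coefficients on the larger interval decay faster than any power of $|\tau-\tau_{j}|$. Therefore $(1-\Pi)\varphi_{\tau}=O(F^{\infty})$ for $|\tau|\leq\tau_{\ast}$. The involution $I$ preserves $\mathcal{K}^{\perp}$, so both $M$ and $M^{\dagger}$ equal $I+O(F^{\infty})$ on $\mathcal{K}^{\perp}$. Induction gives $(1-\Pi)\psi^{(n)}=O(F^{\infty})$ for $n\leq N$. Thus $Z=\Pi Z\Pi+O(F^{\infty})$ in trace norm.

Next we remove the states that the pair has not reached. Let $\mathcal{G}$ be the open set of points whose backward trajectory stays in $\mathcal{R}$ for longer than $\xi$. It is invariant under $\iota$. Up to a null set, its complement is the part $\sigma\leq\xi$ of $\mathcal{D}$ together with the image of that part under $\iota$. Hence
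\begin{equation}
16\kappa-|\mathcal{G}|=2\int_{0}^{2\pi}\min(\nu,\xi)\,d\Phi=4\pi\int_{0}^{\xi}G(x)\,dx. \label{area}
\end{equation}
Take $a\in C_{c}^{\infty}(\mathcal{G})$ with $0\leq a\leq1$. We transport it backward along the flow by Eq.~(\ref{two}) with $\lambda=1$, after one step of Eq.~(\ref{egorov}) if $n$ is odd. Every symbol has zero expectation in $b$. Therefore $\langle a\rangle_{n}=O(F)$ for $n\leq N$, and $\mathrm{Tr}(Z\hat{a})=O(1)$.

Let $c\in C_{c}^{\infty}(\mathcal{R})$ equal one near the support of $a$. For a unit vector $f_{0}$, the Fourier transform of $\mathrm{Op}(c)f_{0}/\sqrt{\sin q}$ is $O(F^{\infty})$ in $L^{1}(|\tau|>\tau_{\ast})$. Up to this error, $\mathrm{Op}(c)f_{0}$ is a superposition of the $\varphi_{\tau}$ with $|\tau|\leq\tau_{\ast}$. Hence $(1-\Pi)\mathrm{Op}(c)=O(F^{\infty})$. Since $\hat{a}=\mathrm{Op}(c)\hat{a}+O(F^{\infty})$ in trace norm,
\[
\mathrm{Tr}(\Pi\hat{a})=\frac{1}{2\pi F}\int a\,dE\,dX+O(F^{\infty}).
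\]
The operator $1+CF-\hat{a}$ is nonnegative, and $\Pi Z\Pi\leq\Pi$. Taking its trace with both sides of this inequality gives
\[
\mathrm{Tr}\,Z\leq\dim\mathcal{K}-\frac{1}{2\pi F}\int a\,dE\,dX+O(1).
\]
We multiply by $F/2$ and let $F\rightarrow0$. We then let $a$ increase to one on $\mathcal{G}$ and let $\eta\rightarrow0$. By Eqs.~(\ref{dim}) and (\ref{area}),
\begin{equation}
\limsup_{F\rightarrow0}\int_{0}^{\xi}S_{\lfloor2x/F\rfloor}\,dx\leq\int_{0}^{\xi}G(x)\,dx.
\end{equation}
Together with Eq.~(\ref{lower}), this shows that $S_{\lfloor2x/F\rfloor}\rightarrow G(x)$ in $L^{1}(0,\xi)$ for every $\xi$. The functions are monotone, so they converge at each continuity point of $G$. This completes the proof of Eq.~(\ref{law}).

\subsection{Unmeasured evolution and wavepackets}
\label{sec_packets}

The argument of Section \ref{sec_lower} applies equally to $M^{n}b$, with $1-P_{2n}$ in place of $S_{2n}$. Odd $n$ are covered by Eq.~(\ref{egorov}), and bounded $n$ by Eq.~(\ref{laguerre}). Since $G(0^{+})=1$,
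\begin{equation}
\max_{1\leq n\leq N}P_{n}\rightarrow0\qquad\text{whenever }NF\rightarrow0. \label{dead}
\end{equation}
On the other hand, the return is not an artifact of the measurement. Let $\mathcal{A}(z)=\sum_{n\geq1}\langle b|M^{n}|b\rangle z^{n}$, and let $\mathcal{B}(z)=\sum_{n\geq1}\langle b|M|\psi^{(n-1)}\rangle z^{n}$. The renewal equation of Ref.~\cite{GVWW} states that $\mathcal{B}=\mathcal{A}(1-\mathcal{B})$, with $|\mathcal{B}|\leq1$ in the unit disk. The first $N$ coefficients of the product involve only the first $N$ coefficients of $\mathcal{A}$. Parseval's identity then gives
\begin{equation}
\sum_{n=1}^{N}P_{n}\geq\tfrac14(1-S_{N}). \label{alive}
\end{equation}
The right side is of order one when $N$ is a sufficiently large multiple of $\kappa/F$.

Finally, let the pair start at any other momentum inside the band. By the adiabatic theorem, this amounts to replacing $b$ by a unit vector $b^{\prime}=b+O(F)$, up to a phase. Each $P_{n}$ changes by $O(F)$, uniformly in $n$. For the measured evolution,
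\[
\tilde{M}^{\prime n}-\tilde{M}^{n}=\sum_{j=0}^{n-1}\tilde{M}^{n-1-j}\left(|b\rangle\langle b-b^{\prime}|+|b-b^{\prime}\rangle\langle b^{\prime}|\right)M\tilde{M}^{\prime j}.
\]
The first part of the sum has norm at most $\sqrt{n}\,\Vert b-b^{\prime}\Vert$, by Eq.~(\ref{Z}). So does the second, because the detection probabilities add up to at most one. The difference is $O(F^{1/2})$ for $n\lesssim1/F$. Different momenta evolve independently. By dominated convergence, Eqs.~(\ref{never}), (\ref{law}), (\ref{dead}) and (\ref{alive}) therefore hold for every fixed wavepacket in the incomplete band.

\section{Revival by a pulsed field}
\label{sec_pulse}

In a static field the broken pair misses its capture. It reaches the threshold at $X=-X_{c}$, when the level disappears, rather than at $X_{c}$. A pause of the field can correct the timing. Take
\begin{equation}
F(t)=\left\{
\begin{array}{cl}
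0, & (2n-\frac12)T_{B}<t<(2n-\frac12)T_{B}+t_{0},\\
F, & \text{otherwise},
\end{array}
\right.
\end{equation}
with $t_{0}=O(1/F)$. Let $\mathcal{F}_{nn^{\prime}}$ be the population of the band at the time $(2n+2n^{\prime}-1)T_{B}+t_{0}$, for fixed $n,n^{\prime}\geq1$. No measurement is made before this time.

The pause takes place at $|J|=2\kappa$, and it lengthens period $2n$ by $2\kappa t_{0}$ in the time $\tau$. In this period the packet lies at the edge without a threshold. The derivation of Eq.~(\ref{even}) needs only the bounds $|\partial_{\tau}u|,|\partial_{\tau}v|\lesssim F$, so it still applies. The state at the end of the period is, up to a phase,
\[
e^{2i\kappa t_{0}E}\,\mathcal{E}l_{n-1}+o(1).
\]
The Hamiltonian is real and $J$ is even in $\theta$, so that $\bar{\mathcal{U}}=\mathcal{U}^{-1}$ and $M^{-j}b=\pm R\,\overline{M^{j}b}$. On amplitudes, $\psi\rightarrow R\bar{\psi}$ acts as $f\rightarrow-I\bar{f}$. By Eq.~(\ref{laguerre}), $M^{1-2n^{\prime}}b$ therefore equals $\overline{\mathcal{E}l_{n^{\prime}-1}}+o(1)$ up to a phase. The overlap of the two states gives
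\begin{equation}
\mathcal{F}_{nn^{\prime}}=\left|\int_{0}^{\infty}l_{n-1}(y)\,l_{n^{\prime}-1}(y)\,e^{i\zeta(3y/4)^{2/3}}dy\right|^{2}+o(1),\qquad\zeta=2\epsilon^{2}\left(\kappa t_{0}-\frac{X_{c}}{F}\right). \label{line}
\end{equation}
In particular,
\begin{equation}
t_{0}=\frac{X_{c}}{\kappa F}\qquad\text{gives}\qquad\mathcal{F}_{nn^{\prime}}\rightarrow\delta_{nn^{\prime}}.
\end{equation}
The pair is restored completely at the mirror image of the initial time, for every fixed $n$. For this pause, the integral of $J$ between the death and the capture vanishes, which is the condition known from dynamic localization \cite{Dunlap}. The capture is complete because the profiles $l_{n}$ are real.

A momentum offset $\delta k$ changes $|J|$ during the pause by $O(\delta k^{2})$, and hence changes $\zeta$ by $O(F^{-1/3}\delta k^{2})$. At the two ends of the pulse it only adds adiabatic segments. The recapture probability therefore tends to one for wavepackets centered at $k=\pi$ with momentum width $o(F^{1/6})$.

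\section{Summary}
\label{sec_sum}

We have determined the fate of a BP after the sudden death of its BO in a weak linear field. The conclusion of Ref.~\cite{Lin} that the oscillation does not resume holds at all times, in the form of Eq.~(\ref{never}). The loss of the pair itself is temporary. The fragments first run through the Laguerre functions and then drift along the level curves of the two-body phase. They bind again after a time of order $\kappa/F^{2}$, with the distribution (\ref{law}). The mean of the limiting law corresponds to at most $8\kappa/(\pi F)$ Bloch periods, and it takes this value throughout the region (\ref{region}). A single pause of the field replaces the slow and random return by a complete one at a prescribed time.

These results concern the limit $F\rightarrow0$ of the single-band model with $U\neq V$, and we have not estimated the rate of convergence. The exact distribution refers to the first detected return. For the unmeasured evolution we have the bounds (\ref{never}), (\ref{dead}) and (\ref{alive}). The revival scheme needs only the switching of the tilt, and it could be tested with the two-atom techniques of Ref.~\cite{Preiss}.

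\begin{thebibliography}{99}
\bibitem{Winkler} K. Winkler \textit{et al.}, Nature \textbf{441}, 853 (2006).
\bibitem{Valiente} M. Valiente and D. Petrosyan, J. Phys. B \textbf{42}, 121001 (2009).
\bibitem{Khomeriki} R. Khomeriki, D. O. Krimer, M. Haque, and S. Flach, Phys. Rev. A \textbf{81}, 065601 (2010).
\bibitem{Preiss} P. M. Preiss \textit{et al.}, Science \textbf{347}, 1229 (2015).
\bibitem{ZhangKL} K.-L. Zhang, X.-D. Jiang, and Y.-Y. Li, arXiv:2408.08194.
\bibitem{Ma} E. Ma and Z. Song, arXiv:2608.21870.
\bibitem{Lin} S. Lin, X. Z. Zhang, and Z. Song, Phys. Rev. A \textbf{90}, 063411 (2014); arXiv:1412.8275.
\bibitem{Demkov} Yu. N. Demkov, Sov. Phys. JETP \textbf{19}, 762 (1964).
\bibitem{DO} Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP \textbf{26}, 916 (1968).
\bibitem{Sokolovski} D. Sokolovski and M. Pons, Phys. Rev. A \textbf{92}, 042121 (2015).
\bibitem{Azizi} S. Azizi, arXiv:2611.01056.
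\bibitem{Cornean} H. D. Cornean, A. Jensen, H. K. Kn\"{o}rr, and G. Nenciu, Rev. Math. Phys. \textbf{30}, 1850011 (2018); arXiv:1612.02354.
\bibitem{DeRoeck} W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.
\bibitem{Avron} J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, J. Math. Phys. \textbf{43}, 3415 (2002).
\bibitem{GVWW} F. A. Gr\"{u}nbaum, L. Vel\'{a}zquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. \textbf{320}, 543 (2013).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Zworski} M. Zworski, \textit{Semiclassical Analysis} (American Mathematical Society, Providence, 2012), Chaps. 4, 5 and 9.
\bibitem{Dunlap} D. H. Dunlap and V. M. Kenkre, Phys. Rev. B \textbf{34}, 3625 (1986).
\end{thebibliography}

\end{document}
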